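\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{center}
{\Large\bf Partial Compositeness in an\\[2mm] Optimal Holographic Basis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{abstract}
The holographic basis describes a bulk fermion as an elementary field mixing with composite resonances. We solve its eigenvalue problem analytically and show that the admixture read off from it depends on an arbitrary choice of source profile. We then construct, in any warped interval, an orthonormal holographic basis with one chiral and $K$ Dirac fermions. The errors in its brane-to-brane correlators and Kaluza-Klein masses fall as $e^{-2K\ln K+O(K)}$, rather than as a power. For odd $K$, no 4D model with $K$ Dirac fermions matches the correlators to higher order in momentum, and no model that matches them to the same order has a larger elementary fraction. In a slice of AdS$_5$ we obtain this fraction in closed form. The right-handed top quark with $c=-0.7$, previously found to be a $50/50$ admixture, is elementary with probability below $10^{-13}$.
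\end{abstract}

\section{Introduction}

A warped extra dimension \cite{rs} can explain both the weak scale and the pattern of fermion masses, provided the Standard Model (SM) fermions propagate in the bulk \cite{gn,gp}. Through the AdS/CFT correspondence \cite{ads,pheno,fermholo}, such five-dimensional (5D) models realize partial compositeness \cite{kaplan}. Each SM fermion is a superposition of an elementary field and the bound states of a conformal field theory (CFT). It is natural to ask what the weights in this superposition are.

Batell and Gherghetta addressed this question with the {\it holographic basis} \cite{holo,bg}, in which a bulk field is expanded in a source profile and the profiles of the CFT resonances. They diagonalized truncations of the resulting system numerically, leaving an analytic solution as an open problem. For the infrared (IR) localized right-handed top quark they found a roughly $50/50$ elementary/composite admixture. The basis was later written down for scalars in general backgrounds \cite{fichet}. A simpler description, with one layer of resonances and free mixing angles, is the two-site model \cite{crss}.

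In this paper we first solve the holographic eigenvalue problem for any background, source profile and truncation. The solution shows that truncations converge only as a power, and that the $50/50$ admixture counts one state twice. Our main result is a replacement, the {\it polynomial basis}, with one chiral and $K$ Dirac fermions. It is orthonormal and has an exactly massless mode. It converges faster than any exponential, with explicit error bounds. For odd $K$ it is contained in {\it every} ghost-free 4D model that reproduces the brane-to-brane correlators through order $p^{2K}$. Its elementary fraction $Z_K$ is therefore a sharp upper bound for all such models. In a slice of AdS$_5$ we compute $Z_K$ in closed form, as well as the full mass matrix for bulk masses $|c|<1/2$ and a large hierarchy.

Several of our tools come from elsewhere. Pad\'e approximants of the ultraviolet (UV) correlator about a Euclidean point have been related to holography and deconstruction in Refs.~\cite{ekl,fpv}. Here we match at zero momentum, on both branes at once, and with explicit bulk profiles. Moment matching by Krylov spaces, the polynomial method for bounding its error, and its use for boundary response functions are standard in numerical analysis \cite{gm,saad,dm}. Iterated integrals like the ones defining our profiles appear in Ref.~\cite{kp}. The use of low-energy data to constrain an elementary probability goes back to Weinberg \cite{weinberg}. That the zero mode is mostly composite for $c<-1/2$ was argued qualitatively in Ref.~\cite{fermholo}. To our knowledge, the explicit Lagrangian, the error bound uniform in the bulk mass and hierarchy, and the sharp bounds on the elementary content of bulk fermions are new.

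Section 2 fixes notation and defines the elementary fraction. In Section 3 we solve the eigenvalue problem of Refs.~\cite{holo,bg}. The polynomial basis is constructed in Section 4, where we establish its accuracy and optimality. We apply it to the SM fermions in Section 5 and to Yukawa couplings in Section 6, and conclude in Section 7. Two derivations are given in the appendices.

\section{Fermions in a warped interval}

Consider the metric $ds^2=a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, with a UV brane at $z_0$, an IR brane at $z_1$, and $L=z_1-z_0$. In terms of the chiral components of $\psi=a^2\Psi$, the action of a bulk fermion is
\begin{equation}
S=\int d^4x\,dz\Big[\overline\psi_+\gamma^\mu\partial_\mu\psi_+ +\overline\psi_-\gamma^\mu\partial_\mu\psi_-+\big(\overline\psi_-D\psi_++{\rm h.c.}\big)\Big],
\label{action}
\end{equation}
where $D=\partial_z+W(z)$ and $W$ is the bulk mass multiplied by $a(z)$. We assume only that $W$ is real and bounded. We write $D^\dagger=-\partial_z+W$ for the formal adjoint, $\langle u,v\rangle=\int dz\,u^*v$ and $\|u\|^2=\langle u,u\rangle$. Profiles of $\psi_+$ are required to have finite $\|Du\|$.

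A slice of AdS$_5$ with curvature $k$ and bulk mass $ck$ corresponds to
\begin{equation}
W=\frac{c}{z},\qquad \epsilon\equiv\frac{z_0}{z_1}=e^{-\pi kR}.
\end{equation}
In this case (\ref{action}) is the action used in Ref.~\cite{bg}, with $kz=e^{ky}$.

\subsection{Kaluza-Klein basis}

We will need three complete orthonormal sets of eigenfunctions of $D^\dagger D$:
\begin{equation}
\begin{array}{llll}
f_j\ (j\ge0), & \mbox{mass } m_j: & Df_j(z_0)=0, & Df_j(z_1)=0,\\
g_j\ (j\ge1), & \mbox{mass } M_j: & g_j(z_0)=0, & Dg_j(z_1)=0,\\
\phi_j\ (j\ge1), & \mbox{mass } \mu_j: & \phi_j(z_0)=0, & \phi_j(z_1)=0.
\end{array}
\end{equation}
The $f_j$ are the Kaluza-Klein (KK) modes, including the chiral zero mode $f_0\propto\exp(-\int W)$. The $g_j$ are the CFT resonances, and the $\phi_j$ are auxiliary. All three spectra are nondegenerate. Since $\|Du\|$ and $\|\partial_zu\|$ differ by at most $\sup|W|\,\|u\|$, the min-max principle gives
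\begin{equation}
m_j,\ M_j,\ \mu_j=\frac{\pi j}{L}+O(1).
\label{weyl}
\end{equation}

\subsection{The holographic theory}

To compare different 4D descriptions, we need to say what one is. By a {\it 4D model} we mean a set of fields $\psi_+$, labeled by vectors $u$ in a Hilbert space whose norm is the kinetic term. They couple to canonical fields $\psi_-$ through a mass matrix ${\cal M}$, which is a closed operator if there are infinitely many fields. Two independent linear combinations $b(u)=(b_0(u),b_1(u))$ play the role of the UV and IR boundary values. We assume that they are bounded by a multiple of $\|u\|+\|{\cal M}u\|$, and that there is a mass gap when both are set to zero.

The 5D theory is such a model, with ${\cal M}=D$ and $b(u)=(u(z_0),u(z_1))$. So is its restriction to a space $V$ of profiles, with $\psi_+$ expanded in $V$ and $\psi_-$ in $DV$. The squared masses are then the stationary values of $\|Du\|^2/\|u\|^2$ on $V$.

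Let $s=p^2$, which is positive for spacelike momenta. Integrating out $\psi_-$ gives $\psi_+$ the kinetic operator $i\gamma\cdot p\,(s+{\cal M}^\dagger{\cal M})/s$. Integrating out everything except the boundary values $\beta$ then leaves $i\gamma\cdot p\,E(s)/s$, where the $2\times2$ matrix $E(s)$ is defined by
\begin{equation}
E(s,\beta)\equiv\beta^\dagger E(s)\beta=\min_{b(u)=\beta}\Big(\|{\cal M}u\|^2+s\|u\|^2\Big).
\label{E}
\end{equation}
The brane-to-brane propagators are proportional to $E(s)^{-1}$. All tree-level effects of brane interactions of $\psi_+$ are determined by $E(s)$.

Let $h=\sum_a\beta_ah_a$ be the minimizer in (\ref{E}) at $s=0$, so that $\langle{\cal M}\varphi,{\cal M}h\rangle=0$ whenever $b(\varphi)=0$. Let $G$ be the Dirichlet Green's function, defined by $b(Gx)=0$ and $\langle{\cal M}\varphi,{\cal M}Gx\rangle=\langle\varphi,x\rangle$ for all such $\varphi$. Both exist because of the gap, and $G$ is bounded and self-adjoint. The minimizer at $s\neq0$ obeys $u=h-sGu$, and hence
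\begin{equation}
E(s,\beta)=E(0,\beta)+s\langle h,(1+sG)^{-1}h\rangle .
\label{Eexp}
\end{equation}

The purely composite states are those with no source component, $b_0(u)=0$. The elementary state must be orthogonal to them if the weights are to be probabilities. The {\it elementary fraction} of a normalized zero mode $f_0$ is therefore its squared distance from the composite states,
\begin{equation}
Z=\inf\big\{\|u\|^2:\ b_0(u)=b_0(f_0)\big\}.
\label{Z}
\end{equation}
This is invariant under linear field redefinitions. In the two-site model it is the squared cosine of the mixing angle. In the full 5D theory $Z=0$ for every $W$, because the $g_n$ are complete. A nonzero elementary fraction thus refers to a description of finite resolution, and we will specify that resolution by the order to which $E(s)$ is reproduced.

\section{The holographic basis diagonalized}

The basis of Ref.~\cite{bg}, truncated to $N$ resonances, is the space $V$ spanned by $g_1,\dots,g_N$ and a source profile $g$. In AdS$_5$ the choice made there is $g\propto z^{-c}$ for $c>-1/2$ and $g\propto z^{1+c}$ for $c<-1/2$. In the second case an extra field $\chi$ is added to $\psi_-$ with profile $z^c\propto Dg$. On both branches $\psi_-$ is therefore expanded precisely in $DV$.

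\subsection{The eigenvalue problem}

We allow any real $g$ with $g(z_0)\ne0$, rescaled so that $g(z_0)=f_0(z_0)$. Expand
\begin{equation}
f_0=\sum_{n\ge1}\zeta_ng_n,\qquad g-f_0=\sum_{n\ge1}w_ng_n .
\end{equation}
An integration by parts gives $\zeta_n=f_0(z_0)Dg_n(z_0)/M_n^2\neq0$. A general element of $V$ is $u=xf_0+\sum_ny_ng_n$, where $y_n$ is free for $n\le N$ and $y_n=xw_n$ for $n>N$. Since $Df_0=0$, we have
\begin{eqnarray}
\|Du\|^2+s\|u\|^2&=&\sum_{n\ge1}\Big[M_n^2y_n^2+s(x\zeta_n+y_n)^2\Big]\nonumber\\
&=&x^2F_N(s)+\sum_{n\le N}(M_n^2+s)\Big(y_n+\frac{xs\zeta_n}{M_n^2+s}\Big)^2,
\label{square}
\end{eqnarray}
where
\begin{equation}
F_N(s)=\sum_{n\le N}\frac{s\,\zeta_n^2M_n^2}{M_n^2+s}+s\sum_{n>N}(\zeta_n+w_n)^2+\sum_{n>N}M_n^2w_n^2 .
\label{FN}
\end{equation}
The determinant of the quadratic form (\ref{square}) is $F_N(s)\prod_{n\le N}(M_n^2+s)$. The masses are thus the solutions of
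\begin{equation}
F_N(-m^2)=0.
\end{equation}
Because $F_N'>0$ and $F_N(0)\geq0$, there is one below $M_1$, one between each pair of consecutive $M_n$, and one above $M_N$. The corresponding profiles are
\begin{equation}
u=g+\sum_{n\le N}\Big(\frac{m^2\zeta_n}{M_n^2-m^2}-w_n\Big)g_n,\qquad\|u\|^2=F_N'(-m^2).
\end{equation}
This solves the eigenvalue problem. It also solves the bosonic problem of Ref.~\cite{holo}, whose mass term takes the form $\|Du\|^2$ after a canonical rescaling, with $c=3/2-b$ in terms of the boundary mass $b$ used there.

The same calculation without truncation gives $F_\infty$, which is the first sum in (\ref{FN}) extended to all $n$. Its zeros are the KK masses, and it does not depend on $g$. The truncation error is exactly
\begin{equation}
F_N(s)-F_\infty(s)=\sum_{n>N}(M_n^2+s)\Big(w_n+\frac{s\zeta_n}{M_n^2+s}\Big)^2 .
\label{Ferr}
\end{equation}
This tends to zero uniformly for bounded $s$. The zeros of $F_\infty$ are simple, so each mass converges, with an error in $m^2$ proportional to (\ref{Ferr}).

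In a fixed slice of AdS$_5$, the large-argument form of the Bessel functions gives $\zeta_n^2\sim n^{-2}$ and $g_n(z_1)^2\to2/L$. For $c>-1/2$ we have $w_n=0$, and the massive levels converge as $N^{-3}$. For $c<-1/2$ the source profile obeys $D^\dagger Dg=0$, so that $M_n^2w_n=\langle Dg,Dg_n\rangle=Dg(z_1)g_n(z_1)\ne0$. The convergence is then only as $N^{-1}$. Moreover $F_N(0)>0$, so no finite truncation on this branch has a massless fermion.

\subsection{Eigenvectors and the $50/50$ admixture}

The admixture of Ref.~\cite{bg} is read from the overlaps of $f_0$ with the normalized profiles. These are $v=\langle f_0,g\rangle/\|g\|$ for the source and $\zeta_n$ for the resonances. Completeness gives $\sum_n\zeta_n^2=1$, so the relative weight of the source in the full tower is\footnote{The interpretation of this infinite sum is discussed for bosons in Sec.~4.2.1 of Ref.~\cite{holo}.}
\begin{equation}
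\frac{v^2}{v^2+\sum_n\zeta_n^2}=\frac{v^2}{1+v^2}.
\label{ratio}
\end{equation}
By changing $g$ we can give $v^2$ any value between $0$ and $1$ without changing the untruncated theory. The ratio (\ref{ratio}) can therefore be anything between $0$ and $1/2$. It equals $1/2$ whenever $g=f_0$, even for the electron. For $c=-0.7$ the values found in Ref.~\cite{bg} are $v\simeq0.98$ and $|\zeta_1|\simeq1$. Both $g$ and $g_1$ are then nearly parallel to $f_0$, and the two halves of the admixture are essentially the same state.

\section{The polynomial basis}

The slow convergence just found arises because the $g_n$ satisfy fixed boundary conditions. We now build profiles that satisfy none. Starting from ${\cal P}^\pm_{-1}=\{0\}$, define
\begin{equation}
{\cal P}^+_K=\{u:\ Du\in{\cal P}^-_{K-1}\},\qquad
{\cal P}^-_K=\{u:\ D^\dagger u\in{\cal P}^+_{K-1}\}.
\end{equation}
Each step solves a first-order equation and adds one integration constant. The spaces are thus nested and have dimension $K+1$, and $D{\cal P}_K^+={\cal P}^-_{K-1}$. For $W=0$ they consist of polynomials of degree at most $K$. Let $p_n^\pm$ be a real unit vector in ${\cal P}^\pm_n$ orthogonal to ${\cal P}^\pm_{n-1}$, with $p_0^+=f_0$. The polynomial basis of level $K$ is the expansion
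\begin{equation}
\psi_+(x,z)=\sum_{n=0}^K\psi_+^n(x)p_n^+(z),\qquad
\psi_-(x,z)=\sum_{l=0}^{K-1}\psi_-^l(x)p_l^-(z).
\label{expansion}
\end{equation}

\subsection{Mass matrix and elementary field}

The kinetic terms are canonical and diagonal. The mass matrix ${\cal M}_{ln}=\langle p_l^-,Dp_n^+\rangle$ vanishes for $l\ge n$, since $Dp_n^+\in{\cal P}^-_{n-1}$. For $l<n$ we integrate by parts. The bulk term vanishes because $D^\dagger p_l^-\in{\cal P}^+_{l-1}$, which leaves
\begin{equation}
{\cal M}_{ln}=p_l^-(z_1)p_n^+(z_1)-p_l^-(z_0)p_n^+(z_0),\qquad l<n.
\label{massmatrix}
\end{equation}
The spectrum consists of the exact zero mode $\psi_+^0$ and $K$ Dirac fermions.

The elementary field has the normalized profile
\begin{equation}
e(z)=\frac{1}{\sqrt{{\cal K}}}\sum_{n=0}^Kp_n^+(z_0)p_n^+(z),\qquad{\cal K}=\sum_{n=0}^Kp_n^+(z_0)^2 .
\end{equation}
Indeed $\langle e,u\rangle=u(z_0)/\sqrt{\cal K}$ for all $u\in{\cal P}_K^+$, so $e$ is orthogonal to exactly those profiles that vanish on the UV brane. The two sectors have mass mixing only, and the elementary fraction (\ref{Z}) is
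\begin{equation}
Z_K=\frac{f_0(z_0)^2}{\cal K}.
\label{ZK}
\end{equation}
It is nonincreasing in $K$. For $K=1$ the composite profile is $f_0X$, where $X(z)=\int_{z_0}^zdz'/f_0^2$. In any background we then have
\begin{equation}
Z_1=1-\frac{\big(\int dz\,f_0^2X\big)^2}{\int dz\,f_0^2X^2}.
\label{Z1}
\end{equation}

\subsection{Accuracy}

\noindent{\bf Correlators}
\vspace{0.2cm}

Let $K=2n+1$ and let $E_K$ be the matrix (\ref{E}) of the level $K$ model. We will show that for all $\beta$ and all real $s>-\mu_1^2$,
\begin{equation}
0\le E_K(s,\beta)-E(s,\beta)\le\delta_K(s)\,\big|E(s,\beta)-E(0,\beta)\big|,
\label{accuracy}
\end{equation}
where
\begin{equation}
\delta_K(s)=\frac{|s|}{\mu_{n+1}^2}\prod_{i=1}^n\left(\frac{s}{\mu_i^2+s}\right)^2 .
\label{delta}
\end{equation}
By (\ref{weyl}), $\delta_K\le e^{-2K\ln K+O(K)}$ at fixed $s$.

The space ${\cal P}^+_{2n+1}$ is the kernel of $(D^\dagger D)^{n+1}$. Since $D^\dagger Dh_a=0$ and $D^\dagger DG=1$, it has the basis
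\begin{equation}
G^ih_a,\qquad a=0,1,\quad i=0,\dots,n .
\label{krylov}
\end{equation}
Take $\beta$ real, as we may, and write $\eta_j=\langle\phi_j,h\rangle$. A profile with boundary values $\beta$ has the form $u=h+\sum_jy_j\phi_j$. Completing the square as in (\ref{square}) gives
\begin{equation}
\|Du\|^2+s\|u\|^2=E(s,\beta)+\sum_j(\mu_j^2+s)\Big(y_j+\frac{s\eta_j}{\mu_j^2+s}\Big)^2 .
\label{square2}
\end{equation}
This proves the first inequality in (\ref{accuracy}). For the second, take $s\ne0$ and define
\begin{equation}
r(t)=\prod_{i=1}^n\frac{s(1-\mu_i^2t)}{\mu_i^2+s}.
\end{equation}
Since $r(-1/s)=1$, we can write $r(t)=1-(1+st)q(t)$ with $q$ a polynomial of degree less than $n$. The trial profile $u=h-sGq(G)h$ then lies in ${\cal P}^+_K$. Inserting it into (\ref{square2}), we obtain
\begin{equation}
E_K-E\le\sum_j\frac{s^2\eta_j^2\,r(\mu_j^{-2})^2}{\mu_j^2+s}
\le\prod_{i=1}^n\left(\frac{s}{\mu_i^2+s}\right)^2\sum_{j>n}\frac{s^2\eta_j^2}{\mu_j^2+s}.
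\label{trial}
\end{equation}
Here we used that $r(\mu_j^{-2})=0$ for $j\le n$, and that $0<1-\mu_i^2/\mu_j^2<1$ for $i\le n<j$. On the other hand, (\ref{Eexp}) gives
\begin{equation}
\big|E(s,\beta)-E(0,\beta)\big|=|s|\sum_j\frac{\mu_j^2\eta_j^2}{\mu_j^2+s}\ge|s|\,\mu_{n+1}^2\sum_{j>n}\frac{\eta_j^2}{\mu_j^2+s}.
\end{equation}
Together with (\ref{trial}), this establishes (\ref{accuracy}).

For $s>0$ it follows that $E\le E_K\le(1+\delta_K)E$ as matrices. The inverse matrices, which give the propagators, therefore have the same relative accuracy. This remains true when positive brane kinetic terms are added to both.

\vspace{0.4cm}
\noindent{\bf Masses}
\vspace{0.2cm}

Let $\hat m_k$ be the masses of the level $K$ model, and let $S_1=\sum_{j\ge1}f_j(z_1)^2/m_j^2$. We show in Appendix A that for $K\ge2N$ and $1\le k\le N$,
\begin{equation}
0\le\hat m_k^2-m_k^2\le S_1\sum_{i=1}^k\frac{m_i^4}{f_i(z_1)^2}\prod_{\substack{l=1\\ l\ne i}}^N\frac{m_i^4}{(m_l^2-m_i^2)^2}.
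\label{massbound}
\end{equation}
At fixed $k$ the right side is again $e^{-2K\ln K+O(K)}$ if we take $N=\lfloor K/2\rfloor$. The same bound holds in the composite sector, with $(f_j,m_j)$ replaced by $(g_j,M_j)$. The composites of the polynomial basis thus reproduce the CFT spectrum as rapidly as the mixed system reproduces the KK spectrum.

\subsection{Optimality}

Again let $K=2n+1$. Equation (\ref{accuracy}) shows that $E_K$ agrees with $E$ through order $s^K$. Consider any 4D model, in the sense of Section 2.2, which has this property. We will show that:
\begin{enumerate}
\item It has at least $K$ massive Dirac fermions. If it has exactly $K$, it is the polynomial model up to a field redefinition and decoupled massless fields $\psi_-$.
\item If it has exactly $K$, it does not reproduce the term of order $s^{K+1}$.
\item Its elementary fraction obeys
\begin{equation}
Z\le Z_K .
\label{Zbound}
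\end{equation}
\end{enumerate}
The bound (\ref{Zbound}) is sharp, since the polynomial model attains it.

According to (\ref{Eexp}), matching through order $s^K$ fixes $E(0)$ and the moments $\langle h_a,G^jh_{a'}\rangle$ for $0\le j\le2n$. Now form the vectors (\ref{krylov}) in the 4D model. Their kinetic and mass terms are
\begin{eqnarray}
\langle G^ih_a,G^jh_{a'}\rangle&=&\langle h_a,G^{i+j}h_{a'}\rangle,\\
\langle{\cal M}G^ih_a,{\cal M}G^jh_{a'}\rangle&=&
\begin{cases}
E_{aa'}(0)& i=j=0,\\
\langle h_a,G^{i+j-1}h_{a'}\rangle& i,j\ge1,\\
0&\mbox{otherwise}.
\end{cases}
\end{eqnarray}
Their boundary values are the unit vectors for $i=0$ and vanish for $i\geq 1$. All of these quantities equal their 5D values. The 4D model therefore contains a copy of ${\cal P}_K^+$ with the same kinetic term, mass term and boundary values.

A vector with ${\cal M}u=0$ is a minimizer at $s=0$, so it is a combination of the $h_a$ with coefficients in the kernel of $E(0)$. That kernel is one-dimensional. The model thus has a unique zero mode among the $\psi_+$, namely the copy of $f_0$. Since the copy of ${\cal P}_K^+$ has dimension $K+1$, the first statement follows. The infimum (\ref{Z}) is taken over a space containing this copy, which gives (\ref{Zbound}).

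For the second statement, note that the 5D minimizer is $\sum_i(-s)^iG^ih$, and that the terms with $i\le n$ lie in ${\cal P}_K^+$. By (\ref{square2}),
\begin{equation}
E_K(s,\beta)-E(s,\beta)=s^{K+1}\min_\varphi\|D(G^{n+1}h-\varphi)\|^2+O(s^{K+2}),
\end{equation}
where $\varphi\in{\cal P}_K^+$ vanishes on both branes. The minimum is positive for $\beta\ne0$, because $(D^\dagger D)^{n+1}$ annihilates $\varphi$ but maps $G^{n+1}h$ to $h$.

\subsection{A slice of AdS$_5$}

For $W=c/z$ the spaces ${\cal P}_K^\pm$ are spanned by the powers
\begin{equation}
z^{\alpha_j^\pm},\qquad\alpha_j^\pm=j\mp(-1)^jc,\qquad j=0,\dots,K,
\end{equation}
since $D$ and $D^\dagger$ map these to multiples of $z^{\alpha^\mp_{j-1}}$. When $2c$ is an odd integer, coinciding exponents produce logarithms as usual. Notice that ${\cal P}_1^+$ is spanned by $z^{-c}$ and $z^{1+c}$, the two source profiles of Ref.~\cite{bg}. Here both are present for every $c$, and no separate branches are needed.

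The error bound can be made independent of the parameters. For $u=\sqrt z\,\varphi$ vanishing on both branes,
\begin{equation}
\|Du\|^2=\int dz\,z\Big[\varphi'^2+\frac{(c+1/2)^2}{z^2}\varphi^2\Big]\ge\int dz\,z\,\varphi'^2 .
\end{equation}
Extending $\varphi$ by zero to a disk of radius $z_1$, the min-max principle gives $\mu_jz_1\ge x_j$, where $x_j=2.405,\,5.520,\,8.654,\,11.79,\dots$ are the zeros of $J_0$. For $s>0$ we may thus replace $\mu_j$ by $x_j/z_1$ in (\ref{delta}). At $\sqrt s=2.4/z_1$, which is roughly the KK scale, this gives
\begin{equation}
\delta_3<5\times10^{-2},\qquad\delta_5<5\times10^{-4},\qquad\delta_7<2\times10^{-6}
\end{equation}
for {\it all} $c$ and $\epsilon$. At $\sqrt s=1/z_1$ we already have $\delta_5<3\times10^{-7}$.

For $|c|<1/2$ and $\epsilon\to0$, the whole Lagrangian can be written down. We find in Appendix B that $p_n^+(z_1)^2=(2\alpha_n^++1)/z_1$ and that, with $p_n^\pm(z_1)>0$,
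\begin{equation}
{\cal M}_{ln}=\frac{\sqrt{(2\alpha_l^-+1)(2\alpha_n^++1)}}{z_1}\left[1-(-1)^{l+n}\frac{r_n}{r_l}\right],\qquad
r_n=\prod_{\substack{j\le n\\ j\ {\rm odd}}}\frac{j-2c}{j+2c},
\label{MAdS}
\end{equation}
for $l<n$, where $r_0=1$. As a check, take $c=0.4$. The lightest Dirac mass of (\ref{MAdS}), in units of $1/z_1$, is $2.906$, $2.653$ and $2.559$ for $K=1,2,3$. The exact value is the first zero of $J_{0.1}$, which is $2.557$.

The elementary fraction is also derived in Appendix B. For odd $K=2n+1$ define
\begin{equation}
\kappa_K(c)=\frac{1+2c}{K+1}\prod_{i=1}^n\frac{2i+1+2c}{2i+1-2c}.
\label{kappa}
\end{equation}
Then for $-1/2<c<3/2$, $c\ne1/2$, and fixed $K$,
\begin{equation}
1-Z_K=\frac{1-\kappa_K(c)^2}{1-\epsilon^{1-2c}}\,\big[1+O(\epsilon^\sigma)\big],\qquad\sigma=\min(1+2c,\,3-2c).
\label{ZAdS}
\end{equation}
The region $c<-1/2$ follows from a symmetry. For odd $K$, the reflection $c\to-1-c$ permutes the exponents $\alpha_j^+$ and so leaves ${\cal K}$ unchanged. Using $z_1f_0(z_0)^2=(1-2c)\epsilon^{-2c}/(1-\epsilon^{1-2c})$ in (\ref{ZK}), we obtain the exact relation
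\begin{equation}
Z_K(c)=\frac{1-2c}{3+2c}\,\frac{1-\epsilon^{3+2c}}{1-\epsilon^{1-2c}}\;\epsilon^{-2(1+2c)}\,Z_K(-1-c).
\label{dual}
\end{equation}

\section{Partial compositeness of SM fermions}

We now evaluate (\ref{ZAdS}) and (\ref{dual}) for the hierarchy used in Ref.~\cite{bg}, $\epsilon=10^{-15}$ or $\pi kR\simeq34.54$. In each case $\psi_+$ denotes the chirality with a zero mode. The results are collected in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{r|ccc}
$c$ & $Z_1$ & $Z_3$ & $Z_5$\\ \hline
$0.6$ & $1-2.1\times10^{-4}$ & $1-6.5\times10^{-4}$ & $1-9.5\times10^{-4}$\\
$0.4$ & $0.81$ & $0.60$ & $0.51$\\
$0$ & $0.25$ & $0.063$ & $0.028$\\
$-0.3$ & $0.040$ & $0.0044$ & $0.0012$\\
$-0.7$ & $6.0\times10^{-14}$ & $6.7\times10^{-15}$ & $1.8\times10^{-15}$
\end{tabular}
\caption{The largest elementary fraction allowed in a 4D model that reproduces the brane-to-brane correlators through order $p^{2K}$.}
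\label{tab}
\end{table}

\subsection{Light fermions}

For $1/2<c<3/2$, Eq.~(\ref{ZAdS}) gives
\begin{equation}
1-Z_K\simeq(\kappa_K^2-1)\,\epsilon^{2c-1}.
\end{equation}
The light fermions of the polynomial model are elementary up to the familiar exponential factor. Its coefficient is now fixed, and is the smallest possible at each order.

\subsection{Left-handed top and bottom quarks}

For $|c|<1/2$ the mixing is relevant and $Z_K\simeq\kappa_K^2$. In particular,
\begin{equation}
Z_1\simeq\Big(c+\frac12\Big)^2 .
\end{equation}
This fixes the mixing angle of the unique two-site model that matches the 5D theory at order $p^2$. The third generation doublet with $c=0.4$ is at most $81\%$ elementary at this order, and at most $60\%$ elementary at order $p^6$. At large $K$, Eq.~(\ref{kappa}) gives $\kappa_K^2\propto(K^2)^{2\Delta-5}$, where $\Delta=2+c$ is the dimension of the CFT operator. The elementary fraction thus runs with the resolution at a rate set by the anomalous dimension.

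\subsection{Right-handed top quark}

At $c=-1/2$ we use (\ref{Z1}), with $X\propto\ln(z/z_0)$. For small $\epsilon$ this logarithm has mean $\pi kR-1/2$ and variance $1/4$ in the distribution $f_0^2$. Hence
\begin{equation}
Z_1\simeq\frac{1}{1+(2\pi kR-1)^2}\simeq2.2\times10^{-4}.
\end{equation}
For $-3/2<c<-1/2$, Eq.~(\ref{dual}) gives
\begin{equation}
Z_1\simeq\frac{1-2c}{3+2c}\Big(c+\frac12\Big)^2\epsilon^{-2(1+2c)},
\end{equation}
which is $6.0\times10^{-14}$ at $c=-0.7$. These are the two values of $c$ for which Ref.~\cite{bg} quotes an equal admixture. By (\ref{Zbound}), the numbers above bound the elementary fraction in every 4D model that reproduces $E(s)$ through order $p^2$, whatever its number of resonances. For a large hierarchy, an equal admixture is possible only if $c\ge(\sqrt2-1)/2\simeq0.21$.

\section{Yukawa couplings in the polynomial basis}

Since the profiles obey no boundary conditions, the same basis can be used after electroweak symmetry breaking on the IR brane. Suppose the Higgs expectation value generates the term $y\,\overline\psi_L(z_1)\psi_R(z_1)+{\rm h.c.}$ between the zero-mode chiralities of two bulk fermions. The propagator of each boundary field is proportional to $\gamma\cdot p\,\sum_{j\geq0}f_j(z_1)^2/(m_j^2+s)$. Summing the insertions of $y$ and expanding below the first KK mass, we find that the SM mass $m$ satisfies
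\begin{equation}
m^2=y^2\prod_{I=L,R}\Big[f_0^I(z_1)^2-\sum_{r\ge1}S_r^I\,m^{2r}\Big],\qquad
S_r=\sum_{j\ge1}\frac{f_j(z_1)^2}{m_j^{2r}}.
\label{top}
\end{equation}
The sums $S_r$ contain the entire effect of the KK towers on the mass and its Higgs dependence.

A KK expansion truncated after $N$ modes misses $S_1$ by an amount of order $1/N$. In contrast, we show in Appendix A that the polynomial model with $K\ge2N$ reproduces $S_1,\dots,S_{2N}$ {\it exactly}, in any background. It therefore gives the exact expansion of $m^2$ through order $y^{4N+2}$. Two Dirac fermions per bulk field already give the leading Yukawa coupling and its first two corrections.

\section{Conclusion}

We have solved the eigenvalue problem of the holographic basis and found that the admixture previously read off from it is not a property of the 5D theory. The polynomial basis replaces it with an orthonormal expansion that has an exact chiral zero mode and converges faster than exponentially. For odd $K$ it is the unique smallest model that reproduces the brane-to-brane correlators through order $p^{2K}$, and its elementary fraction bounds that of every other such model. In a slice of AdS$_5$ this bound is known in closed form, and it shows that a right-handed top quark with $c\le-1/2$, at the benchmark values considered, is composite to very high accuracy.

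These statements are made at tree level, with the source identified as the UV boundary value of $\psi_+$. The error bounds cover masses and brane interactions of $\psi_+$. Bulk interactions can be projected onto the same basis, but we have not bounded the error in off-shell bulk exchange or in loops.

\appendix
\numberwithin{equation}{section}

\section{Kaluza-Klein masses and sum rules}

Define
\begin{equation}
v_r=\sum_{j\ge1}\frac{f_j(z_1)}{m_j^{2r}}\,f_j,\qquad r\ge1 .
\end{equation}
Since $|\varphi(z_1)|$ is bounded by a multiple of $\|\varphi\|+\|D\varphi\|$, the sum $S_1$ is finite and these series converge in that norm. Expanding a real profile $\varphi$ in KK modes gives
\begin{equation}
\langle D\varphi,Dv_1\rangle=\varphi(z_1)-f_0(z_1)\langle f_0,\varphi\rangle,\qquad
\langle D\varphi,Dv_{r+1}\rangle=\langle\varphi,v_r\rangle .
\label{weak}
\end{equation}
In the bulk these equations read $D^\dagger Dv_1=-f_0(z_1)f_0$ and $D^\dagger Dv_{r+1}=v_r$. Therefore $v_r\in{\cal P}^+_{2r}$.

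\vspace{0.4cm}
\noindent{\bf Masses}
\vspace{0.2cm}

We have $f_i(z_1)\neq0$, since otherwise $f_i$ and $Df_i$ would vanish at the same point. For $1\le i\le N$, consider
\begin{equation}
u_i=\sum_{j\ge1}\frac{f_j(z_1)}{f_i(z_1)}\,\frac{m_i^2}{m_j^2}\Bigg[\prod_{\substack{l=1\\ l\ne i}}^N\frac{m_j^{-2}-m_l^{-2}}{m_i^{-2}-m_l^{-2}}\Bigg]f_j .
\end{equation}
This is a linear combination of $v_1,\dots,v_N$, and so lies in ${\cal P}^+_{2N}$. It has the form $u_i=f_i+e_i$, where $e_i$ contains only modes with $j>N$. For those modes, each factor in the product is at most $m_i^2/|m_l^2-m_i^2|$ in magnitude. Hence $\|De_i\|^2$ is at most the $i$th term on the right side of (\ref{massbound}).

Now take $u=a_0f_0+\sum_{i=1}^ka_iu_i$ with $\sum_{i=0}^k a_i^2=1$. Orthogonality of the KK modes and the Cauchy-Schwarz inequality give
\begin{equation}
\|u\|^2\ge1,\qquad\|Du\|^2\le m_k^2+\sum_{i=1}^k\|De_i\|^2 .
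\end{equation}
These profiles span a $(k+1)$-dimensional subspace of ${\cal P}_K^+$, so the min-max principle yields the upper bound in (\ref{massbound}). The lower bound holds for any restriction of the space of profiles.

In the composite sector we replace $(f_j,m_j)$ by $(g_j,M_j)$ and omit the zero mode. Then $v_r\in{\cal P}^+_{2r-1}$ and $v_r(z_0)=0$, and the rest of the argument is unchanged.

\vspace{0.4cm}
\noindent{\bf Sum rules}
\vspace{0.2cm}

The vectors $\hat v_r$ built from the eigenstates of the level $K$ model are the unique solutions of (\ref{weak}) within ${\cal P}_K^+$ that are orthogonal to $f_0$. For $2r\le K$ the exact $v_r$ are such solutions, so $\hat v_r=v_r$. Finally,
\begin{equation}
S_{2r-1}=\|Dv_r\|^2,\qquad S_{2r}=\|v_r\|^2,
\end{equation}
both in the model and in the 5D theory. Thus $S_1,\dots,S_{2N}$ are exact for $K\ge2N$.

\section{Closed forms in AdS$_5$}

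We set $z_1=1$ throughout this appendix.

\vspace{0.4cm}
\noindent{\bf Mass matrix}
\vspace{0.2cm}

For distinct exponents $\alpha_j>-1/2$, the M\"untz-Legendre polynomials are
\begin{equation}
L_n(z)=\sum_{i=0}^n\frac{\prod_{j<n}(\alpha_i+\alpha_j+1)}{\prod_{j\le n,\,j\ne i}(\alpha_i-\alpha_j)}\,z^{\alpha_i}.
\end{equation}
They satisfy $L_n(1)=1$ and $\int_0^1dz\,L_nL_{n'}=\delta_{nn'}/(2\alpha_n+1)$ \cite{bez}. For $|c|<1/2$ both sets $\alpha_j^\pm$ meet these conditions. The overlap integrals of the powers converge as $\epsilon\to0$, so the coefficients of $p_n^\pm$ tend to those of $\sqrt{2\alpha_n^\pm+1}\,L_n^\pm$. This gives the IR term in (\ref{massmatrix}).

In the UV term only the product of the leading powers, $z^{c}z^{-c}$, survives the limit. The coefficient of $z^{-c}$ in $L_n^+$ is
\begin{equation}
(-1)^n\prod_{j=1}^n\frac{\alpha_0^++\alpha^+_{j-1}+1}{\alpha_j^+-\alpha_0^+}=(-1)^nr_n,
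\end{equation}
because the $j$th factor equals $(j-2c)/(j+2c)$ for odd $j$ and $1$ for even $j$. Sending $c\to-c$ shows that the coefficient of $z^c$ in $L_l^-$ is $(-1)^l/r_l$. Equation (\ref{MAdS}) follows.

\vspace{0.4cm}
\noindent{\bf Elementary fraction}
\vspace{0.2cm}

Write $\alpha_j=\alpha_j^+$ and let $-1/2<c<3/2$ with $c\ne1/2$. The composite profiles are spanned by $\gamma_j=z^{\alpha_j}-\epsilon^{\alpha_j-\alpha_0}z^{\alpha_0}$ with $j=1,\dots,K$. Projecting the zero mode onto them gives
\begin{equation}
1-Z_K=\frac{1-2c}{1-\epsilon^{1-2c}}\;B^{\rm T}C^{-1}B,\qquad B_j=\langle z^{\alpha_0},\gamma_j\rangle,\quad C_{ij}=\langle\gamma_i,\gamma_j\rangle .
\label{proj}
\end{equation}
For $j\ge1$, both $\alpha_j-\alpha_0$ and $\alpha_j+\alpha_0+1$ are at least $\sigma>0$. Performing the integrals, we find
\begin{equation}
B_j=\frac1{\alpha_0+\alpha_j+1}+O(\epsilon^\sigma),\qquad C_{ij}=\frac1{\alpha_i+\alpha_j+1}+O(\epsilon^\sigma).
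\end{equation}
The limiting matrix $C$ is positive definite, since $\alpha_1,\dots,\alpha_K$ are distinct and positive. Cauchy's formula for the determinant of $1/(\alpha_i+\alpha_j+1)$, applied with and without the index $0$, gives for the limiting $B$ and $C$
\begin{equation}
\frac1{2\alpha_0+1}-B^{\rm T}C^{-1}B=\frac1{2\alpha_0+1}\prod_{j=1}^K\left(\frac{\alpha_j-\alpha_0}{\alpha_j+\alpha_0+1}\right)^2 .
\end{equation}
This identity is algebraic, so it holds for either sign of $2\alpha_0+1=1-2c$. The ratio in the product is $(j+2c)/(j+1)$ for odd $j$ and $j/(j+1-2c)$ for even $j$. For odd $K$ these ratios multiply to $\kappa_K$, and (\ref{proj}) becomes (\ref{ZAdS}).

\end{document}
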